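\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{myexample}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\twocob}{\mathbf{2Cob}^{\mathrm{ext}}}
\newcommand{\amp}[1]{\langle #1\rangle}
\let\epsilon=\varepsilon

\title{A short proof of the state sum construction of two-dimensional\\
       open-closed Topological Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauda and Pfeiffer showed that the state sum of a strongly separable
symmetric Frobenius algebra in an Abelian symmetric monoidal category is an
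open-closed Topological Quantum Field Theory (TQFT), and they identified its
knowledgeable Frobenius algebra. We give a short proof of this theorem in
which no two triangulations are ever compared. A closed formula in the genus
and the boundary of a surface is shown, by three one-line identities, to
respect the gluing of two boundary arcs. This one fact yields both the value
of the state sum and its functoriality. Neither Pachner's theorem nor the
sufficiency of the relations among open-closed cobordisms is used.
\end{abstract}

\noindent
{\small Mathematics Subject Classification (2020): 57R56, 18M05, 81T45.}

\section{Introduction}

A Topological Quantum Field Theory (TQFT)~\cite{Atiyah} translates the gluing
of cobordisms into composition in a symmetric monoidal category $\cC$. In
dimension two, one can glue along intervals as well as along circles. This
leads to the category $\twocob$ of \emph{open-closed cobordisms}, and to
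\emph{open-closed TQFTs}, the symmetric monoidal functors $\twocob\to\cC$.
Such a functor is determined by a symmetric Frobenius algebra for the
interval, a commutative one for the circle, and two morphisms between
them~\cite{Laz,MS,AN,LP05}. These data are called a \emph{knowledgeable
Frobenius algebra}.

State sums~\cite{FHK,BP} build a TQFT from one algebra $A$, by contracting
copies of its structure tensors along the edges of a triangulation. Lauda and
Pfeiffer extended them to open-closed cobordisms. Their main
theorem~\cite[Theorem~4.7]{LP} says that, for any strongly separable symmetric
Frobenius algebra $A$, the result is an open-closed TQFT which assigns $A$ to
the interval and the centre of $A$, with an explicit Frobenius structure, to
the circle.

Their proof rests on the Hauptvermutung for surfaces and on Pachner's
theorem~\cite{Pachner}. They check bistellar moves and elementary shellings,
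treat changes of the boundary triangulation by attaching cylinders, evaluate
triangulated generators, and invoke the presentation of $\twocob$
from~\cite{LP05}. Later versions of the construction~\cite{DKR,RS,SS} allow
more general cell decompositions, but still need to know that any two of them
are connected by local moves.

In the present article, we compute the state sum instead. Let $e\otimes e'$ be
the copairing of $A$, let $\epsilon$ be the counit, and put $q(x)=exe'$,
$a=ee'$ and $h=q(e)e'$. To a connected surface of genus $g$ whose boundary
circles carry the words $w_1,\ldots,w_b$, we assign
\begin{equation}\label{eq_intro}
  \epsilon\bigl(a^{-1}h^g\,q(w_1)\cdots q(w_b)\bigr).
\end{equation}
Gluing two boundary arcs amounts to inserting $e\otimes e'$
(Lemma~\ref{lem_glue}), and a hole that carries the word $a^{-1}$ is invisible
because $q(a^{-1})=1$. Gluing triangles along arcs leaves such a hole at each
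interior vertex, so the state sum equals~\eqref{eq_intro}. Gluing cobordisms
along arcs leaves such a hole at each common circle, so~\eqref{eq_intro} is
functorial. This proves the theorem (Theorem~\ref{thm_main} below) in its full
generality. The topological input is the formula $\chi=2-2g-b$.

The closest earlier work concerns purely open theories. That a symmetric
Frobenius algebra gives amplitudes compatible with the gluing of arcs is well
known; see Chuang and Lazarev~\cite{CL} and Berger and Kaufmann~\cite{BK}.
Doubek~\cite{Doubek} proved it directly, by choosing a canonical expression
for each surface and checking the three kinds of gluing with chord diagrams.
Lemma~\ref{lem_glue} follows his plan. For $b\geq1$, \eqref{eq_intro} is a
rewriting of the known open amplitudes, for which an explicit formula is given
in~\cite{GGHZ}. The identities behind it are forms of the usual open-closed
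sewing relations~\cite{Laz,MS}. That $a^{-1}$ cancels a hole is the bubble
move of~\cite{FHK,LP}, and Woike~\cite{Woike} passes in a related way from
open to open-closed correlators in conformal field theory. For group and
matrix algebras and closed surfaces, the state sum is evaluated directly by
Snyder~\cite{Snyder}. Our contribution is to use the symmetric
form~\eqref{eq_intro}, which needs no choices and includes closed surfaces, to
reduce the whole theorem of~\cite{LP} to one short lemma. None of the results
mentioned in this paragraph is assumed.

Section~\ref{sect_frob} contains the algebra. In Section~\ref{sect_cob}, we
prove the gluing lemma and apply it to the composition of cobordisms. In
Section~\ref{sect_statesum}, we apply it to the state sum.

\section{Frobenius Algebras}\label{sect_frob}

\subsection{Symmetric monoidal categories and notation}

Throughout, $\cC$ is a symmetric monoidal category with unit object $\one$ and
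symmetry $\tau$, in which idempotents split. Every Abelian symmetric monoidal
category qualifies. We suppress the associativity and unit constraints.

Let $(A,\mu,\eta,\Delta,\epsilon)$ be a symmetric Frobenius algebra in $\cC$.
Thus $A$ is an algebra and a coalgebra,
$(\mu\otimes\id)(\id\otimes\Delta)=\Delta\mu=(\id\otimes\mu)(\Delta\otimes\id)$,
and $\epsilon\mu\tau=\epsilon\mu$.

We write string diagrams as formulas. An expression in which each of the
variables $x_1,\ldots,x_n$ occurs exactly once denotes the morphism out of
$A^{\otimes n}$ that permutes the factors into the order in which they are
written and then applies the indicated operations. Products denote $\mu$, the
symbol $1$ denotes $\eta$, and factors with values in $\one$ are tensored on.
Substitution is composition. No variable is ever copied or discarded, so by
coherence our computations are valid in $\cC$. An $A$-valued expression $z$ is
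\emph{central} if $zy=yz$ for a new variable $y$.

\subsection{Symmetric Frobenius algebras}

We write $e\otimes e'$ for the copairing $\Delta\eta$, and $f\otimes f'$ or
$e_j\otimes e_j'$ for further copies of it. The standard rules are
\begin{gather}
  \epsilon(xy)=\epsilon(yx),\qquad \epsilon(xe)\,e'=x=e\,\epsilon(e'x),\qquad
  e\otimes e'=e'\otimes e,\label{eq_dual}\\
  \Delta(x)=xe\otimes e'=e\otimes e'x,\qquad ex\otimes e'=e\otimes xe'.
  \label{eq_slide}
\end{gather}
Indeed, the formulas for $\Delta$ are the Frobenius relation with a unit
inserted, and the counit law then gives the middle of~\eqref{eq_dual}. Hence
$e'\otimes e=f\epsilon(f'e')\otimes e=f\otimes e\,\epsilon(e'f')=f\otimes f'$.
The last rule follows by exchanging the tensor factors in the one before it.
Define
\begin{equation}
  q(x):=exe',\qquad a:=q(1)=ee',\qquad h:=q(e)e'.
\end{equation}
The element $a=\mu\Delta\eta$ is the \emph{window element} of~\cite{LP}.

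\begin{lem}\label{lem_q}
The expressions $q(x)$, $a$ and $h$ are central, and $q(xy)=q(yx)$. For
central $z$, we have $q(zx)=zq(x)$ and $\epsilon(zq(x))=\epsilon(azx)$.
Moreover,
\begin{align}
  q(ueve')&=q(u)\,q(v),\label{eq_split}\\
  q(ue)\,q(e'v)&=h\,q(uv).\label{eq_handle}
\end{align}
\end{lem}

\begin{proof}
By~\eqref{eq_slide}, $yexe'=exe'y$ and $exye'=eyxe'$. So $q(x)$ and $a$ are
central, and $q(xy)=q(yx)$. It follows that
\[
  yh=q(e)ye'=q(ey)e'=q(ye)e'=q(e)e'y=hy.
\]
For central $z$, we have $ezxe'=zexe'$ and
$\epsilon(zexe')=\epsilon(e'ezx)=\epsilon(azx)$.
Equation~\eqref{eq_split} holds because $eve'=q(v)$ is central. Finally,
$eq(e')=q(e')e=h$, and so
\[
  q(ue)\,q(e'v)=q(uve)\,q(e')=q\bigl(uve\,q(e')\bigr)=h\,q(uv).\qedhere
\]
\end{proof}

\subsection{Strongly separable algebras}

From now on, $A$ is \emph{strongly separable}. This means that the pairing
which sends $x\otimes y$ to the categorical trace of left multiplication by
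$xy$ is non-degenerate. Computed with the self-duality~\eqref{eq_dual}, this
trace is $\epsilon(e'xye)=\epsilon(axy)$. So there is a morphism
$c\otimes c'\colon\one\to A\otimes A$ with $c\,\epsilon(ac'x)=x$, and
\[
  a\,\epsilon(c)c'=\epsilon(c)\,\epsilon(ac'e)\,e'=\epsilon(e)\,e'=1.
\]
Thus $a$ has an inverse, which is again central. We also write $a^k$ for
multiplication by $a^k$. Put
\begin{equation}
  t(x):=\epsilon(a^{-1}x),\qquad p(x):=a^{-1}q(x).
\end{equation}
For central $z$ and $z'$, Lemma~\ref{lem_q} gives
\begin{gather}
  t(zq(x))=\epsilon(zx),\qquad p(z)=z,\label{eq_t}\\
  t\bigl(zq(ue)\bigr)\,t\bigl(z'q(e'v)\bigr)
  =\epsilon(zue)\,\epsilon(z'e'v)=\epsilon(zz'uv)
  =t\bigl(zz'q(uv)\bigr).\label{eq_join}
\end{gather}

\subsection{Knowledgeable Frobenius algebras}

A \emph{knowledgeable Frobenius algebra} consists of a symmetric Frobenius
algebra $A$, a commutative Frobenius algebra $C$, an algebra homomorphism
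$\imath\colon C\to A$ and a morphism $\imath^*\colon A\to C$ such that
\[
  \mu(\imath\otimes\id)=\mu\tau(\imath\otimes\id),\qquad
  \epsilon_C\mu_C(\id\otimes\imath^*)=\epsilon\mu(\imath\otimes\id),\qquad
  \mu\tau\Delta=\imath\imath^*.
\]

Since $p(x)$ is central, $p$ is idempotent by~\eqref{eq_t}. It commutes with
$a$. Choose a splitting $s\colon C\to A$, $r\colon A\to C$ with $sr=p$ and
$rs=\id_C$. In an Abelian category, $s$ and $r$ are the image and coimage of
$p$. The structure that~\cite[Theorem~2.22]{LP} associates with $A$ is
\begin{equation}\label{eq_kfrob}
\begin{aligned}
  \mu_C&=r\mu(s\otimes s),\quad& \eta_C&=r\eta,& \imath&=s,\\
  \Delta_C&=(r\otimes r)\Delta as,\quad& \epsilon_C&=\epsilon a^{-1}s,\quad&
  \imath^*&=ra.
\end{aligned}
\end{equation}
That it satisfies the axioms will be part of Theorem~\ref{thm_main}.

\section{Open-closed cobordisms}\label{sect_cob}

\subsection{The cobordism category}

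An object $\vec n$ of $\twocob$ is a finite sequence of oriented intervals and
circles. A morphism $M\colon\vec n\to\vec n'$ is a compact oriented surface
with corners. Its boundary consists of a \emph{black} part, which is the
disjoint union of source and target, and a \emph{coloured} part. The two parts
meet at the corners. The boundary orientation agrees with that of the source
and is opposite to that of the target. Morphisms are taken up to orientation
preserving diffeomorphisms that fix the black boundary. They are composed by
gluing, and the tensor product is disjoint union. See~\cite[Section~3]{LP05}
for details.

The ten \emph{generators} are connected and of genus zero, and we describe
them by listing their boundary circles. Here $[x]$ is a black circle, and
$(x_1x_2y)$ is a circle on which the black intervals $x_1,x_2,y$ occur in this
order, separated by coloured arcs. The $x$'s form the source and the $y$'s the
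target:
\begin{equation}\label{eq_gen}
\begin{array}{lllll}
  \mu_A\colon(x_1x_2y), & \eta_A\colon(y), & \Delta_A\colon(xy_2y_1), &
  \epsilon_A\colon(x), & \imath\colon[x](y),\\[2pt]
  \mu_C\colon[x_1][x_2][y], & \eta_C\colon[y], & \Delta_C\colon[x][y_1][y_2], &
  \epsilon_C\colon[x], & \imath^*\colon(x)[y].
\end{array}
\end{equation}
The knowledgeable Frobenius algebra of a TQFT is the list of its values on the
generators. It \emph{characterizes} the TQFT because every morphism of
$\twocob$ is obtained from generators, identities and symmetries by
composition and disjoint union~\cite[Section~3]{LP05}. This standard
consequence of Morse theory is needed only for the word `characterizes'. It
plays no role in the construction.

\subsection{Gluing along arcs}

\begin{defn}
A \emph{marked surface} $\Sigma$ is a compact oriented topological surface
with finitely many disjoint closed arcs in its boundary, each labelled by its
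own variable. The \emph{word} of a boundary circle is the product of its
labels in the order given by the boundary orientation. An empty product is
$1$. If $\Sigma$ is connected, of genus $g$, and has the words
$w_1,\ldots,w_b$, $b\geq0$, then its \emph{amplitude} is
\begin{equation}\label{eq_amp}
  \amp{\Sigma}:=t\bigl(h^g\,q(w_1)\cdots q(w_b)\bigr).
\end{equation}
In general, $\amp{\Sigma}$ is the product of the amplitudes of the components.
\end{defn}

By Lemma~\ref{lem_q}, the amplitude depends neither on the order of the
circles nor on where each word starts. Labelling an arc by an expression means
substituting that expression for its variable. A factor $a^{-1}$ can then be
moved from one label to any other on the same component, again by
Lemma~\ref{lem_q}. Since $q(a^{-1})=1$, we also have the following rule:
\begin{equation}\label{eq_cap}
  \text{\emph{Capping off a boundary circle with the word $a^{-1}$ does not
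  change the amplitude.}}
\end{equation}

\begin{lem}\label{lem_glue}
Let $\Sigma'$ be obtained from a marked surface $\Sigma$ by gluing the arcs
labelled $x$ and $y$ by an orientation reversing homeomorphism. Then
$\amp{\Sigma'}$ is obtained from $\amp{\Sigma}$ by substituting $e\otimes e'$
for $x\otimes y$.
\end{lem}

\begin{proof}
The gluing lowers the Euler characteristic by one, so the new genus can be
read off from $\chi=2-2g-b$. There are three cases, in which $u$ and $v$ are
possibly empty words.
\begin{enumerate}
\item The arcs lie on one circle, with the word $uxvy$. It splits into two
  circles with the words $u$ and $v$, and the genus is unchanged. This
  is~\eqref{eq_split}.
\item The arcs lie on two circles of one component, with the words $ux$ and
  $yv$. These merge into one circle with the word $uv$, and the genus grows by
  one. This is~\eqref{eq_handle}.
\item The arcs lie on two components, on circles with the words $ux$ and $yv$.
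  The circles merge as before, the components merge, and their genera add.
  This is~\eqref{eq_join}, where $z$ and $z'$ collect the remaining factors
  of~\eqref{eq_amp} for the two components.\qedhere
\end{enumerate}
\end{proof}

\subsection{Composition of cobordisms}

We regard a cobordism $M\colon\vec n\to\vec n'$ as a marked surface by marking
each black interval and one arc in each black circle. Label the source by
$x_1,\ldots,x_k$ and the target by $e_1,\ldots,e_\ell$, and define
\begin{equation}\label{eq_F}
  F(M):=\amp{M}\;e_1'\otimes\cdots\otimes e_\ell'\colon\quad
  A^{\otimes k}\to A^{\otimes\ell}.
\end{equation}
This depends only on the genera and the boundary words of the components of
$M$. In particular, it is the same for equivalent cobordisms.

For an object $\vec n$, let $D$, $P$, $S$ and $R$ be the tensor products that
have $\id_A$ for each interval and, respectively, $a^{-1}$, $p$, $s$ and $r$
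for each circle. The object will be clear from the context. Note that $SR=P$
and $RS=\id$.

\begin{prop}\label{prop_comp}
We have
\[
  F(N\circ M)=F(N)\,D\,F(M),\qquad F(M\sqcup N)=F(M)\otimes F(N),\qquad
  D\,F(\id_{\vec n})=P.
\]
\end{prop}

\begin{proof}
Choose the marked arcs in the target of $M$ and in the source of $N$ so that
they match. In $F(N)DF(M)$, the $j$-th pair of matching arcs is labelled by
$e_j$ and $e_j'$, with an extra factor $a^{-1}$ if they lie on circles. Put
this factor on a second arc of the same circle of $N$. By
Lemma~\ref{lem_glue}, $\amp{M}\amp{N}$ with these labels is the amplitude of
the surface obtained by gluing $M$ to $N$ along the matching arcs. This
surface is $N\circ M$ with one slit for each common circle, and each slit is a
hole with the word $a^{-1}$. The first claim now follows from~\eqref{eq_cap}.

The second claim holds by definition. For the third, \eqref{eq_t} gives
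$t(q(xe))e'=x$ for the strip and $t(q(x)q(e))e'=q(x)$ for the cylinder.
\end{proof}

\section{State Sum Construction}\label{sect_statesum}

The state sum is a product of triangle weights, contracted along edges,
normalized at vertices, and then reduced to one tensor factor for each black
component. We recall its definition, show that it equals $R\,D\,F(M)\,S$, and
read off the theorem.

\subsection{Defining the state sum}

Let $\mu^{(m)}$ and $\Delta^{(m)}$ be the iterated product and coproduct with
$m\geq1$ factors. By~\eqref{eq_slide}, $\mu\Delta(x)=ax$ and
$fe\otimes e'f'=e\otimes e'ff'=ae\otimes e'$. By induction,
\begin{equation}\label{eq_iter}
  \mu^{(m)}\Delta^{(m)}=a^{m-1},\qquad
  e_m\cdots e_1\otimes e_1'\cdots e_m'=a^{m-1}e\otimes e'.
\end{equation}

\begin{defn}\label{def_sum}
Let $T$ be a triangulation of $M$ in which the corners are vertices. Label the
sides of the triangles as follows.
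\begin{itemize}
\item An interior edge has its own copy of $e\otimes e'$, with $e$ in one
  adjacent triangle and $e'$ in the other.
\item A coloured edge has the label $1$.
\item An edge of the source has an input variable as its label.
\item An edge of the target has its own copy of $e\otimes e'$, with $e$ as the
  label and $e'$ as an output.
\end{itemize}
A triangle whose labels are $x,y,z$, in the order given by the orientation,
has the weight $\epsilon(xyz)$. For each interior vertex, and for each vertex
of the target that is not a corner, insert a factor $a^{-1}$ into the argument
of $\epsilon$ in one adjacent triangle. The product of all weights, together
with the outputs, is a morphism $Z_T(M)$ between tensor powers of $A$.

Order the edges of each black component along that component's orientation,
starting anywhere on a circle. If the component has $m$ edges, precompose
$Z_T(M)$ with $\Delta^{(m)}a^{1-m}$ in the case of the source, and postcompose
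with $\mu^{(m)}$ in the case of the target. Call the result $Y_T(M)$. The
\emph{state sum} is
\[
  Z(M):=R\,Y_T(M)\,S.
\]
\end{defn}

\begin{rem}
This is the state sum of~\cite[Definitions~4.1, 4.4 and~4.5]{LP}. There, each
black component carries in addition the idempotent
$\Delta^{(m)}a^{1-m}\mu^{(m)}$ (for an interval) or
$\Delta^{(m)}a^{1-m}p\,\mu^{(m)}$ (for a circle), next to $Z_T(M)$. It drops
out by~\eqref{eq_iter} and by $ps=s$, $rp=r$. Also, the factors $a^{-1}$ may
there be placed anywhere on their component. The next proof shows that this
makes no difference, because they can be moved between labels.
\end{rem}

\subsection{Independence of the triangulation}

\begin{prop}\label{prop_eval}
For every triangulation $T$ of $M$, we have $Y_T(M)=D\,F(M)$.
\end{prop}

\begin{proof}
Cut off the three tips of each triangle to obtain a hexagon. Mark its three
long sides, and give them the labels of the triangle. Put each factor $a^{-1}$
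on an arc inside the short side that replaces its vertex. A hexagon with the
word $w$ has the amplitude $t(q(w))=\epsilon(w)$, which is the weight of the
triangle.

Apply Lemma~\ref{lem_glue} once for each interior edge. It shows that the
product of all weights is the amplitude of the glued hexagons. They form the
surface $M$ with a small disc removed at each interior vertex and a small
half-disc removed at each boundary vertex. Each disc leaves a hole with the
word $a^{-1}$, which we cap off by~\eqref{eq_cap}. The half-discs change
neither the genus nor the order of the labels along the boundary. Coloured
edges contribute $1$ to the words. Hence the product of the weights is
$\amp{M}$, where each black component is labelled by the product of the labels
along it.

For a source component with $m$ edges and input $x$, this product is
$\mu^{(m)}\Delta^{(m)}(a^{1-m}x)=x$. A target component with $m$ edges is
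traversed backwards by the boundary orientation. Its label is therefore
$a^{-d}e_m\cdots e_1$, where $d=m-1$ for an interval and $d=m$ for a circle,
and its output is $e_1'\cdots e_m'$. By~\eqref{eq_iter}, label and output
together are $e\otimes e'$ for an interval and $e\otimes a^{-1}e'$ for a
circle. By~\eqref{eq_F}, this is $D\,F(M)$.
\end{proof}

\subsection{Open-closed Topological Quantum Field Theories}

\begin{thm}\label{thm_main}
Let $\cC$ be a symmetric monoidal category in which idempotents split, for
example an Abelian one, and let $A$ be a strongly separable symmetric
Frobenius algebra in $\cC$. The state sum does not depend on the triangulation
and is an open-closed TQFT $Z\colon\twocob\to\cC$, with $A$ assigned to the
interval and $C$ to the circle. The data~\eqref{eq_kfrob} form a knowledgeable
Frobenius algebra which characterizes $Z$: the isomorphisms $\id_A$ and
$\theta:=ras\colon C\to C$ carry the values of $Z$ on the generators to the
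structure morphisms of $A$ and to~\eqref{eq_kfrob}.
\end{thm}

\begin{proof}
By Proposition~\ref{prop_eval}, $Z(M)=RDF(M)S$, in which $T$ does not appear.
By Proposition~\ref{prop_comp}, $Z$ preserves tensor products,
$Z(\id)=RPS=\id$, and, since $SR=DF(\id)$,
\[
  Z(N)\,Z(M)=RD\,F(N)\,D\,F(\id)\,D\,F(M)\,S=RD\,F(N\circ M)\,S=Z(N\circ M).
\]
A symmetry of $\twocob$ is an identity cobordism with its target reordered, so
$Z$ sends it to the corresponding symmetry of $\cC$. Thus $Z$ is a symmetric
monoidal functor.

Since $p$ commutes with $a$, the morphism $\theta$ has the inverse $ra^{-1}s$,
and $\theta r=ra$, $s\theta^{-1}=a^{-1}s$. Conjugating $Z$ by $\theta$ on each
circle therefore gives the isomorphic TQFT
\[
  Z'(M)=R\,F(M)\,D\,S.
\]
Here the label of a source circle is $a^{-1}z$, where $z$ is an output of
$s=ps$ and hence central. Such a circle contributes $q(a^{-1}z)=z$
to~\eqref{eq_amp}. By~\eqref{eq_t} and~\eqref{eq_dual}, the values of $F(M)DS$
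on the generators~\eqref{eq_gen} are
\[
\begin{array}{ll@{\qquad}ll}
  \mu_A\colon & \epsilon(x_1x_2e)e'=x_1x_2, &
  \mu_C\colon & t(z_1z_2q(e))e'=z_1z_2,\\[3pt]
  \eta_A\colon & \epsilon(e)e'=1, &
  \eta_C\colon & t(q(e))e'=1,\\[3pt]
  \Delta_A\colon & \epsilon(xfe)\,e'\otimes f'=\Delta(x), &
  \Delta_C\colon & t(zq(f)q(e))\,e'\otimes f'=zq(f)\otimes f'
                   =(p\otimes\id)\Delta(az),\\[3pt]
  \epsilon_A\colon & \epsilon(x), &
  \epsilon_C\colon & t(z)=\epsilon(a^{-1}z),\\[3pt]
  \imath\colon & t(zq(e))e'=z, &
  \imath^*\colon & t(q(x)q(e))e'=q(x)=p(ax).
\end{array}
\]
Applying $R$ and using $rp=r$, we obtain exactly the structure morphisms of
$A$ and~\eqref{eq_kfrob}.

Finally, the two sides of each axiom of a knowledgeable Frobenius algebra,
composed from the generators, are connected cobordisms of genus zero with the
same boundary circles. For instance, both $\mu_A\tau\Delta_A$ and
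$\imath\imath^*$ are the annulus $(x)(y)$. The two sides thus have the same
$F$ and the same $Z'$. As $Z'$ is a symmetric monoidal functor,
\eqref{eq_kfrob} satisfies the axioms.
\end{proof}

\begin{rem}
The rescaling $\theta$ is left implicit in~\cite{LP}. It is needed because the
state sum itself sends $\eta_C$ to $r(a^{-1})$. The values displayed for the
two pairs of pants in~\cite[Section~4.4.1]{LP} contain one more factor
$a^{-1}$ than Proposition~\ref{prop_eval} gives. That factor has to be dropped
for the unit and counit laws to hold. The theorem is not affected.
\end{rem}

\subsection{Examples}

A connected surface of genus $g$ with $b$ coloured boundary circles and no
black boundary has the state sum $t(h^ga^b)$.

\begin{myexample}
Let $A$ be the algebra of $n\times n$ matrices over a field in which $n\neq0$,
and let $\epsilon=\lambda\,\tr$ with $\lambda\neq0$. In terms of matrix units,
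$e\otimes e'=\lambda^{-1}\sum_{i,j}E_{ij}\otimes E_{ji}$. Hence
$q(x)=\lambda^{-1}\tr(x)1$, $a=n\lambda^{-1}1$ and $h=\lambda^{-2}1$. The
state sum of the above surface is $n^b\lambda^{2-2g-b}$, in agreement
with~\cite[Example~4.8]{LP}.
\end{myexample}

\end{document}
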